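# A short construction of undulating solutions of the one-phase Bernoulli problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basulto and Kamburov constructed periodic solutions of the one-phase problem that bifurcate from the product of the double hairpin with a line, and from suitable products in higher dimensions. We give one short proof of both theorems. An explicit substitution builds in the Dirichlet condition and turns the problem into a rational differential equation for one function. A single barrier argument then gives the Fredholm theory. The proof also removes two hypotheses and improves the decay rates.

## 1. Introduction

A *solution* is a continuous function $u:\mathbb R^n\to[0,\infty)$ such that $\omega=\{u>0\}$ is a smooth open set with nonempty boundary, $u\in C^\infty(\overline\omega)$, and
$$\Delta u=0\ \text{ in }\omega,\qquad \partial_\nu u=-1\ \text{ on }\partial\omega .$$
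Here $\nu=-\nabla u$ is the outer normal. Put
$$\rho=\sqrt{1+|x|^2},\qquad H=-u_{\nu\nu},\qquad Q(\phi)=\int_\omega|\nabla\phi|^2-\int_{\partial\omega}H\phi^2 .$$
The solution is *unstable* if $Q(\phi)<0$ for some $\phi\in C^1_c(\overline\omega)$. A *Jacobi field* is a harmonic function $w$ on $\omega$ with $\partial_\nu w=Hw$.

### Previous results

Hauswirth, Hélein and Pacard [HHP] found the planar *double hairpin* solution, recalled in §2. Periodic solutions bifurcating from the exterior of a round cylinder were constructed by Fall, Minlend and Weth [FMW] in $\mathbb R^3$, and by Minlend, Weth and Wu [MWW] in higher dimensions.

Basulto and Kamburov [BK, Theorems 1.1 and 1.2] allowed the base $u$ to have a noncompact free boundary. They obtained the families described in the Theorem below in two cases. The first is the double hairpin, with decay rate $\beta<1$. The second is $n\ge3$, with $\frac{n-3}2<\beta<\min(\frac n2,n-2)$, under the following hypotheses.

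- **(H1)** $|D^2u(x)|=o(|x|^{-1})$ as $|x|\to\infty$ in $\omega$.
- **(H2)** For some $\delta_0>0$, the segments $\{p+r\nu(p):0<r<\delta_0\}$, $p\in\partial\omega$, are pairwise disjoint.
- **(H3)** $\limsup\, p\cdot\nu(p)/|p|\le0$ as $|p|\to\infty$ in $\partial\omega$.
- **(H4)** $u$ is unstable, and $Q$ has finite index.
- **(H5)** $u$ is invariant under a group $G\subset O(n)$, and every $G$-invariant Jacobi field that tends to $0$ at infinity vanishes.

To my knowledge, [BK] contains the only previous proof of either theorem. The later work [LWWY] classifies the finite-energy Jacobi fields of the Liu–Wang–Wei solution. It bears on checking (H5) rather than on the construction.

### The result

**Theorem.** *Fix $\alpha\in(0,1)$ and assume one of the following.*

- *$n=2$, $u$ is the double hairpin, $G$ is generated by the two coordinate reflections, and $\beta=1$.*
- *$n\ge3$, $u$ is an unstable solution satisfying* (H1), (H2) *and* (H5), *and $0<\beta<n-2$.*

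*Then there are solutions $U^s(x,t)$ on $\mathbb R^n\times\mathbb R$, $|s|<\varepsilon$, with $U^0(x,t)=u(x)$ and the following properties.*

1. *$U^s$ is $G$-invariant in $x$, and even and periodic in $t$. It is nonconstant in $t$ for $s\ne0$.*
2. *Its free boundary is a normal graph $\{(p+\varphi_s(p,t)\nu(p),\,t):p\in\partial\omega,\ t\in\mathbb R\}$, where*
$$\|\varphi_s\|_{C^{2,\alpha}}\le C|s|,\qquad |\varphi_s(p,t)-c_s|\le C|s|\,\rho(p)^{-\beta}.$$
*Here $c_s$ is a constant, and $c_s=0$ if $n\ge3$.*

This contains both theorems of [BK]. It does not assume (H3) or finiteness of the index. It reaches the rate $\beta=1$ for the hairpin and every rate $\beta<n-2$ for $n\ge3$.

### What is new in the proof

1. **An explicit equation.** We define the new solution by
$$U(X-v\nabla u)=u+(1-|\nabla u|^2)\,v .$$
This replaces the Fermi coordinates, cutoffs, harmonic extension, composition operators and implicit elimination of the boundary in [BK, §4 and Appendix C].
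2. **Immediate positivity.** It follows from this formula and the maximum principle. In [BK] it rests on a separate growth theorem for finite-index solutions (their Theorem 1.6), proved with the Kriventsov–Weiss compactness theorem. We neither use nor reprove that theorem.
3. **One linear problem.** We compare the Jacobi operator with a coercive Robin operator that has a global barrier. For the hairpin, the barrier is the constant $1$. This replaces the separate Dirichlet, Neumann and mean-zero solvability theories of [BK, §§5–6].
4. **Decay from periodicity.** Oscillating modes, including the ground state mode, decay by the one-line inequality (5) below.

From [BK] we keep the Crandall–Rabinowitz scheme, the weighted spaces (with constants adjoined when $n=2$), the form of the barrier for $n\ge3$, and the use of the disc to study the hairpin's Jacobi fields. The trace inequality (9) is from [BK24]. No result of either paper is assumed. For $u=x_n^+$ our substitution is the partial hodograph transform of [KN]. Other reductions of Bernoulli problems to a single Robin problem appear in [DPMW] and [J].

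### Quoted results

Besides standard local elliptic theory [GT], we use the following.

- Every solution satisfies $|\nabla u|\le1$ [KW, Proposition A.5].
- If a harmonic function is $C^2$ up to a $C^2$ boundary, on which it vanishes and has unit gradient, then the boundary is smooth [KN].
- If every point at distance less than $\delta_0$ from a closed set has a unique nearest point in it, then the nearest-point map is $2$-Lipschitz on the $\delta_0/2$-neighbourhood of the set [F, Theorem 4.8(8)].
- *The Crandall–Rabinowitz theorem* [CR]. Let $\mathcal X,\mathcal Z$ be Banach spaces. Let $F$ be a smooth $\mathcal Z$-valued map near $(k_0,0)\in\mathbb R\times\mathcal X$ with $F(k,0)=0$, and put $L_k=D_vF(k,0)$. Suppose that $L_{k_0}$ is Fredholm of index $0$ with kernel $\mathbb RW\neq 0$, and that $\partial_kL_kW|_{k=k_0}$ is not in its range. Then $F$ vanishes on a smooth curve $(k_s,v_s)$ through $(k_0,0)$ with $v_s=sW+O(s^2)$.

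## 2. Preliminaries

### The double hairpin

The map $z=x_1+ix_2=y+\sinh y$ sends the strip $\{y=y_1+iy_2:|y_2|<\pi/2\}$ conformally onto $\omega=\{|x_2|<\pi/2+\cosh x_1\}$. The double hairpin is $u=\cosh y_1\cos y_2$ [HHP]. The coordinate reflections in $x$ correspond to those in $y$. Direct computation gives
$$\zeta:=u_{x_1}-iu_{x_2}=\tanh\frac y2,\qquad \frac{d\zeta}{dz}=\frac1{(1+\cosh y)^2},\qquad \Big|\frac{dz}{dy}\Big|=|1+\cosh y|\simeq e^{|y_1|}\simeq\rho . \tag{1}$$
It follows that
$$|D^ju|\le C_j\rho^{-j}\quad(j\ge2),\qquad 0\le1-|\nabla u|^2=\frac{2\cos y_2}{\cosh y_1+\cos y_2}\le2u . \tag{2}$$

The function $\zeta$ maps $\omega$ conformally onto the unit disc, and $\partial\omega$ onto the circle minus $\{\pm1\}$. On $\partial\omega$ the mixed normal–tangential derivative of $u$ vanishes, and $H=\frac12\partial_\nu|\nabla u|^2\ge0$. Hence
$$H=|d\zeta/dz|\quad\text{on }\partial\omega. \tag{3}$$

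Along the upper boundary curve, the sine of the slope angle is $\tanh x_1$. Its $x_1$-derivative is at most $1$, while for a lower unit semicircle the corresponding derivative equals $1$. So at every boundary point a tangent unit disc lies in the zero set, and (H2) holds. By (2), so does (H1).

### Uniform charts

In both cases $|D^2u|\le C/\rho$. Given $p\in\partial\omega$, rescale $u$ about $p$ by the length $\delta\rho(p)$, and rotate so that $\nabla u(0)=e_n$. For a small $\delta$ independent of $p$, the rescaled Hessian is small in $B_{10}$, and so is the curvature of the boundary. The boundary sheet through $0$ is therefore an almost flat graph over $\{|x'|<2\}$. Along the vertical segments of length $3$ rising from it we have $u_{x_n}\ge\frac12$, so these segments stay in the positive phase.

On this region, the map $x\mapsto(x',u)$ flattens the boundary. Its inverse $x_n=\xi(x',u)$ has bounded $C^2$ norm. It solves a uniformly elliptic quasilinear equation with the oblique boundary condition $\xi_u=(1+|\nabla'\xi|^2)^{1/2}$; see [KN]. Tangential differentiation and linear elliptic estimates bound all derivatives of $\xi$, uniformly in $p$. Together with interior estimates, this gives $|D^ju|\le C_j\rho^{1-j}$ on $\overline\omega$ for all $j\geq 0$.

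Let $\Omega=\omega\times\mathbb R$ and $\Gamma=\partial\Omega$, with points $(x,\theta)$. By the above, $\overline\Omega$ is covered by *patches* $N$ with the following properties. On $N$, the weight $\rho$ is comparable to a constant $\rho_N$. The dilates $N/\rho_N$ are uniformly smooth copies of a ball or a half-ball, with the flat face corresponding to one sheet of $\Gamma$. The concentric half-size patches still cover $\overline\Omega$. Note that a patch has length comparable to $\rho_N$ in the $\theta$ direction as well.

### Weighted spaces

Let $C^{m,\alpha}_\gamma$ be the space of functions on $\overline\Omega$ that are $2\pi$-periodic in $\theta$ and have finite norm
$$\sup_N\ \rho_N^{\gamma}\,\|f(\rho_N\,\cdot)\|_{C^{m,\alpha}(N/\rho_N)} .$$
Define $C^{m,\alpha}_\gamma(\Gamma)$ in the same way. Weights add under multiplication, and differentiation maps $C^{m,\alpha}_\gamma$ to $C^{m-1,\alpha}_{\gamma+1}$.

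For $k>0$ write $\nabla_k=(\nabla_x,k\partial_\theta)$ and $\Delta_k=\Delta_x+k^2\partial_\theta^2$. Let $b\in C^{0,\alpha}_2$ and $b'\in C^{1,\alpha}_1(\Gamma)$. For periodic $w\in C^{2,\alpha}_{\rm loc}(\overline\Omega)$, the Schauder estimates on the rescaled patches give
$$\|w\|_{C^{2,\alpha}_\gamma}\le C\Big(\sup\rho^\gamma|w|+\|-\Delta_kw+bw\|_{C^{0,\alpha}_{\gamma+2}}+\|\partial_\nu w+b'w\|_{C^{1,\alpha}_{\gamma+1}(\Gamma)}\Big). \tag{4}$$
Let $\overline w(x)$ denote the mean of $w$ in $\theta$. By periodicity,
$$w\in C^{2,\alpha}_\gamma\quad\Longrightarrow\quad|w-\overline w|\le4\pi^2\sup_\theta|w_{\theta\theta}|\le C\rho^{-\gamma-2}. \tag{5}$$

We work in the spaces
$$\mathcal X=\begin{cases}\mathbb R\oplus C^{2,\alpha}_1,&n=2,\\ C^{2,\alpha}_\beta,&n\ge3,\end{cases}\qquad\quad \mathcal Z=C^{0,\alpha}_{\beta+2}\times C^{1,\alpha}_{\beta+1}(\Gamma),$$
always restricted to functions that are $G$-invariant in $x$ and even in $\theta$.

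## 3. The equation

Given $k>0$ and $v\in\mathcal X$, regard $v$ as a function of $X=(x,t)$ by setting $\theta=kt$. Its gradient in $X$ is $\nabla_kv$, and we write $D_k$ for Jacobian matrices in $X$. Let $a=(\nabla u,0)$, a column vector in $\mathbb R^{n+1}$, and let $A=Da$, which is symmetric and trace-free. Put
$$\Phi(X)=X-va,\qquad V=u+(1-|a|^2)v . \tag{6}$$
On $\Gamma$ we have $V=0$ and $\Phi(X)=X+v\nu$, whatever $v$ is. The Jacobian matrix of $\Phi$ is
$$J=I-E,\qquad E=a\,(\nabla_kv)^T+vA .$$
For small $v$, the relation $U\circ\Phi=V$ defines $U$ locally. We compute
$$\nabla_kV=a+(1-|a|^2)\nabla_kv-2vAa,\qquad J^Ta=a-|a|^2\nabla_kv-vAa .$$
Subtracting and using the chain rule gives
$$(\nabla U)\circ\Phi=a+q,\qquad q=J^{-T}(\nabla_kv-vAa).$$
Differentiating again gives $(D^2U)\circ\Phi=(A+D_kq)J^{-1}$. Now $J^{-1}=I+EJ^{-1}$, $\operatorname{tr}A=0$, and $|a|=1$ on $\Gamma$. So $U$ is harmonic with unit gradient on the boundary exactly when
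$$F(k,v):=\Big(-\operatorname{tr}\big[(AE+D_kq)J^{-1}\big],\ \ \big(-a\cdot q-\tfrac12|q|^2\big)\big|_\Gamma\Big) \tag{7}$$
vanishes.

**Lemma 1.** *$F$ is an analytic map from a neighbourhood of $(0,\infty)\times\{0\}$ in $\mathbb R\times\mathcal X$ to $\mathcal Z$. It satisfies $F(k,0)=0$ and*
$$L_kw:=D_vF(k,0)w=(-\Delta_kw,\ \partial_\nu w-Hw).$$

*Proof.* We have $a\in C^{1,\alpha}_0$ and $A\in C^{1,\alpha}_1$. When $n=2$, (2) gives $A\in C^{1,\alpha}_2$. So in both cases $\nabla_kv$, $vA$ and $E$ are continuous polynomial functions of $(k,v)$ with values in $C^{1,\alpha}_{\beta+1}$. For small $v$, the series $J^{-1}=\sum E^j$ converges in the Banach algebra $C^{1,\alpha}_0$. Hence $q\in C^{1,\alpha}_{\beta+1}$ and $AE+D_kq\in C^{0,\alpha}_{\beta+2}$ depend analytically on $(k,v)$, and so does $F$. The formulas commute with the symmetries, so $F$ takes values in $\mathcal Z$.

To first order in $v$ we have $q=\nabla_kv-vAa$. Since $u$ is harmonic,
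$$\operatorname{tr}(AE)=Aa\cdot\nabla_kv+v|A|^2=\operatorname{div}(vAa).$$
The first component of $F$ therefore linearizes to $-\Delta_kv$. The second linearizes to $-a\cdot\nabla_kv+v\,a\cdot Aa=\partial_\nu v-Hv$. ∎

**Lemma 2.** *Suppose that $v\in\mathcal X$, $F(k,v)=0$, $\sup|v|<\frac12\min(1,\delta_0)$ and $\sup|E|<\frac12$. Then $\Phi$ is injective on $\overline\Omega$. The function $U=V\circ\Phi^{-1}$, extended by zero, is a solution with free boundary $\Phi(\Gamma)$.*

*Proof.* A point outside $\overline\omega$ lies on the outer normal at each of its nearest points in $\overline\omega$. By (H2), it has only one nearest point if its distance to $\overline\omega$ is less than $\delta_0$.

The map $\Phi$ preserves $t$. Suppose that $\Phi(x,t)=\Phi(x',t)$. Then $|x-x'|\le2\sup|v|<\delta_0$. Projecting the segment $[x,x']$ onto $\overline\omega$ gives a path from $x$ to $x'$ of length at most $2|x-x'|$. Integrating $D_k(va)=E$ along this path gives
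$$|x-x'|=|(va)(x,t)-(va)(x',t)|\le2\sup|E|\,|x-x'|,$$
so $x=x'$.

Also $\Phi$ is a local diffeomorphism, and it is proper because $\Phi-\mathrm{id}$ is bounded. Thus $\Phi(\Omega)$ is an open set with $C^{2,\alpha}$ boundary $\Phi(\Gamma)$. The function $U$ is harmonic in it, with $U=0$ and $|\nabla U|=1$ on the boundary. The boundary is then smooth by [KN].

It remains to prove that $U>0$ in $\Phi(\Omega)$. If $n=2$, then (2) gives $V\ge(1-2\sup|v|)u>0$. If $n\ge3$, then $V$ is periodic in $t$ and $V\ge-|v|$, which tends to $0$ as $|x|\to\infty$. A negative infimum would therefore be attained at an interior point, contrary to the maximum principle. So $U\ge0$. Since $|\nabla U|=1$ on the boundary, the strong maximum principle gives $U>0$. ∎

## 4. The linearization is Fredholm of index zero

Fix $k>0$. For $\Lambda>0$, consider the operator
$$Pw=\big(-\Delta_kw+\Lambda\rho^{-3}w,\ \ \partial_\nu w+\Lambda\rho^{-2}w\big),$$
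which is bounded from $\mathcal X$ to $\mathcal Z$.

**Lemma 3.** *For some $\Lambda>0$ there is a smooth function $h(x)>0$ on $\overline\omega$ such that, componentwise,*
$$Ph\ge(\rho^{-\beta-2},\ \rho^{-\beta-1}). \tag{8}$$
*Moreover $h=1$ if $n=2$, and $h\le C\rho^{-\beta}$ if $n\ge3$.*

*Proof.* If $n=2$, take $\Lambda=1$ and $h=1$.

Let $n\ge3$. We first show that (H1) implies (H3). Suppose that $p\cdot\nu(p)\ge\eta|p|$ at arbitrarily distant points $p\in\partial\omega$, for some $\eta\in(0,1)$. Move from $p$ straight towards $\eta p/8$. Initially $u$ grows at rate at least $\eta$. While we remain in $\omega$, (H1) shows that this rate changes by at most $o(1)\log(8/\eta)$ as $|p|\to\infty$. For large $|p|$ the rate thus stays above $\eta/2$, so we never leave $\omega$. Hence
$$\eta|p|/4\le u(\eta p/8)\le u(0)+\eta|p|/8,$$
which is false for large $|p|$. This proves (H3).

Now put $h=M\rho^{-\beta}-2u\rho^{-\beta-1}$. Since $u\le C\rho$, $|\nabla u|\le1$ and $\Delta u=0$, we have
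$$h\ge(M-C)\rho^{-\beta},\qquad-\Delta h\ge\big(M\beta(n-2-\beta)-C\big)\rho^{-\beta-2},$$
with $C$ independent of $M$. Fix $M$ so that both coefficients are at least $1$. On $\partial\omega$,
$$\partial_\nu h=(2-M\beta\,x\cdot\nu/\rho)\,\rho^{-\beta-1}.$$
By (H3), this is at least $\rho^{-\beta-1}$ outside a compact set. A large $\Lambda$ gives (8) on that set too. ∎

**Proposition 4.** *$P:\mathcal X\to\mathcal Z$ is an isomorphism, and $L_k$ is Fredholm of index $0$.*

*Proof.* **Injectivity.** Let $Pw=0$. If $n\ge3$, then $w\to0$ at infinity. The zero-order terms of $P$ rule out a positive maximum or a negative minimum, both in $\Omega$ and on $\Gamma$. So $w=0$.

If $n=2$, test the equation over one period with $\chi(x/R)w$, where $\chi$ is a standard cutoff. Since $w$ is bounded and $\nabla w=O(\rho^{-2})$, the term containing $\nabla\chi$ is $O(1/R)$. All other terms are nonnegative. Letting $R\to\infty$ gives $\int\rho^{-3}w^2=0$.

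**Surjectivity.** Let $(f,g)\in\mathcal Z$, scaled so that $|f|\le\rho^{-\beta-2}$ and $|g|\le\rho^{-\beta-1}$. The bilinear form of $P$ is coercive on the space of functions in $H^1(\omega\times\mathbb R/2\pi\mathbb Z)$ that vanish for $|x|>R$. Let $w_R$ be the Lax–Milgram solution in this space with data $(f,g)$. By uniqueness it has the required symmetries. Testing with $(\pm w_R-h)^+$ and using (8) gives $|w_R|\le h$.

By local estimates, a subsequence converges as $R\to\infty$ to a solution $w\in C^{2,\alpha}_{\rm loc}(\overline\Omega)$ of $Pw=(f,g)$ with $|w|\le h$. If $n\ge3$, then (4) gives $w\in\mathcal X$.

If $n=2$, then (4) gives $w\in C^{2,\alpha}_0$, and so $w-\overline w=O(\rho^{-2})$ by (5). The mean $\overline w$ is bounded, with $\Delta\overline w=O(\rho^{-3})$ and $\partial_\nu\overline w=O(\rho^{-2})$. By (1), in the strip coordinates its Laplacian and its normal derivative are both $O(e^{-|y_1|})$. Since $\overline w$ is even in $y_2$, we can expand
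$$\overline w=\sum_{j\ge0}b_j(y_1)\cos 2jy_2 .$$
Each $b_j$ is bounded and even. Two integrations by parts in $y_2$ give
$$|b_j''-4j^2b_j|\le Ce^{-|y_1|},$$
with $C$ independent of $j$. For $j\ge1$, convolution with the Green function $e^{-2j|y_1|}/(4j)$ yields $|b_j|\le Cj^{-2}e^{-|y_1|}$. For $j=0$, boundedness forces $b_0'(\pm\infty)=0$, so $b_0=c+O(e^{-|y_1|})$. By evenness, the constant $c$ is the same at both ends.

Summing gives $w-c=O(\rho^{-1})$. Since $P(w-c)\in\mathcal Z$, estimate (4) gives $w-c\in C^{2,\alpha}_1$. Thus $w\in\mathcal X$.

**Index.** We have $(P-L_k)w=(\Lambda\rho^{-3}w,\ (\Lambda\rho^{-2}+H)w)$. The norms of these two multipliers in $C^{0,\alpha}_2$ and $C^{1,\alpha}_1(\Gamma)$, taken over patches in $\{|x|>R\}$, tend to $0$ as $R\to\infty$. For $H$ this follows by interpolating between (H1) and the bounds $|D^ju|\le C_j\rho^{1-j}$.

On $C^{2,\alpha}_\beta$, the operator $P-L_k$ is therefore a norm limit of operators whose multipliers have compact support in $x$. These are compact by periodicity and the Arzelà–Ascoli theorem. When $n=2$, the constants add an operator of rank one. So $L_k$ is a compact perturbation of an isomorphism. ∎

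## 5. Bifurcation

We assume that $\omega$ is connected until the last paragraph of the proof.

**Lemma 5.** *The infimum of $Q$ over $\{\phi\in H^1(\omega):\|\phi\|_2=1\}$ is a negative number $-k_0^2$, with $k_0>0$. Up to sign it has exactly one minimizer $\psi$. This function is smooth, bounded, $G$-invariant and positive in $\omega$, and it solves*
$$\Delta\psi=k_0^2\psi\ \text{ in }\omega,\qquad\partial_\nu\psi=H\psi\ \text{ on }\partial\omega.$$

*Proof.* For $\phi\in C^1_c(\overline\omega)$, and by density for $\phi\in H^1(\omega)$,
$$\int_{\partial\omega}\phi^2=-\int_\omega\operatorname{div}(\phi^2\nabla u)\le2\|\phi\|_2\|\nabla\phi\|_2. \tag{9}$$
So the infimum $\lambda$ is finite, and minimizing sequences are bounded in $H^1$.

If $n\ge3$, then $\lambda<0$ by assumption. If $n=2$, take $\phi=(1-|y_1|/R)^+$. Its Dirichlet integral is $2\pi/R$, while $\int_{\partial\omega} H\phi^2\to2\pi$ by (3). So again $\lambda<0$.

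Since $H\to0$ at infinity, (9) and the local compactness of the trace show that $\int_{\partial\omega} H\phi^2$ is continuous along weakly convergent sequences in $H^1$. A weak limit $\psi$ of a minimizing sequence therefore satisfies
$$\|\psi\|_2\le1,\qquad\lambda\|\psi\|_2^2\le Q(\psi)\le\lambda<0 .$$
Hence $\|\psi\|_2=1$ and $\psi$ is a minimizer. It solves the stated equation, and local estimates at unit scale show that it is smooth and bounded.

The absolute value of any minimizer is again a minimizer, so it is positive by the strong maximum principle. Thus no two minimizers are orthogonal. This gives uniqueness up to sign, and hence $G$-invariance. ∎

**Lemma 6.** *The function $W=\psi(x)\cos\theta$ lies in $C^{2,\alpha}_\gamma$ for every $\gamma$, and it spans the kernel of $L_{k_0}:\mathcal X\to\mathcal Z$.*

*Proof.* Let $w$ be any bounded periodic solution of $L_{k_0}w=0$ with $\overline w=0$. If $w=O(\rho^{-\gamma})$, then (4) and (5) give $w=O(\rho^{-\gamma-2})$. By induction, $w\in C^{2,\alpha}_\gamma$ for every $\gamma$. This applies in particular to $W$.

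Now let $w\in\mathcal X$ lie in the kernel, and write $w=\sum_{j\ge0}w_j(x)\cos j\theta$. Each term solves the same equation. For $j\ge1$, the previous paragraph shows that $w_j$ and its gradient decay rapidly. Integration by parts then gives
$$Q(w_j)=-j^2k_0^2\|w_j\|_2^2 .$$
By Lemma 5, $w_j=0$ for $j\ge2$, and $w_1\in\mathbb R\psi$.

The remaining coefficient $w_0$ is a $G$-invariant Jacobi field. If $n\ge3$, it tends to $0$ at infinity and so vanishes by (H5).

If $n=2$, view $w_0$ as a harmonic function of $\zeta$ in the unit disc. It is Lipschitz there, because $|\nabla_xw_0|\le C\rho^{-2}\le C'|d\zeta/dz|$. By (3), it satisfies $\partial_rw_0=w_0$ on the circle minus $\{\pm1\}$. Apply Green's identity to $w_0$ and $\zeta^j$ on $\{|\zeta|<r\}$ and let $r\to1$. This gives
$$(1-j)\int_{|\zeta|=1}w_0\,\zeta^j\,|d\zeta|=0\qquad(j\ge0).$$
The integral also vanishes for $j=1$, because $w_0(-\zeta)=w_0(\zeta)$. So all Fourier coefficients of the real function $w_0$ on the circle vanish, and $w_0=0$. ∎

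**Proof of the Theorem.** We have $\partial_kL_kW|_{k=k_0}=(2k_0W,0)$. Suppose that $L_{k_0}w=(W,0)$ for some $w\in\mathcal X$. Both $w$ and $W$ satisfy the Robin condition, and $W$ decays rapidly. Green's identity over one period then gives
$$\int W^2=-\int W\Delta_{k_0}w=-\int w\,\Delta_{k_0}W=0,$$
a contradiction. This proves the transversality condition.

By Lemma 1, Proposition 4 and Lemma 6, the Crandall–Rabinowitz theorem applies. It gives zeros $(k_s,v_s)$ of $F$ with $v_s=sW+O(s^2)$ in $\mathcal X$. For small $s$, Lemma 2 turns them into solutions $U^s$, with $U^0=u$. These are $G$-invariant in $x$, and even and $2\pi/k_s$-periodic in $t$.

By (6), the free boundary of $U^s$ is the normal graph of $\varphi_s(p,t)=v_s(p,k_st)$. The estimates in the Theorem follow from $\|v_s\|_{\mathcal X}\le C|s|$. The last component of the identity $(\nabla U^s)\circ\Phi=a+q$ reads
$$(\partial_tU^s)\circ\Phi=-sk_0\,\psi(x)\sin\theta+O(s^2).$$
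So $U^s$ is nonconstant in $t$ for small $s\ne0$.

Finally, suppose that $n\geq 3$ and $\omega$ is disconnected. Some component $\omega_1$ is unstable; let $G_1\subset G$ be its stabilizer. Any $G_1$-invariant function on $\omega_1$ extends $G$-invariantly to $\omega$, by symmetry on the images of $\omega_1$ and by zero elsewhere. So the solution $u1_{\omega_1}$ satisfies (H5) with the group $G_1$, as well as (H1) and (H2). Construct $v_s$ for this solution and extend it to $\Omega$ in the same way. Then apply Lemma 2, whose proof did not use connectedness. ∎
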